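\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{algW}{Algorithm $\mathcal W$}
\newtheorem*{algE}{Algorithm $\mathcal E$}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ketbra}[2]{|#1\rangle\langle#2|}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\rR}{\mathsf R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Tr}{Tr}

\title[Exact Leader Election at Nearly Optimal Cost]{Anonymous Quantum Networks Elect a Leader with Probability 1 at Nearly Optimal Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

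\begin{abstract}
We show that an anonymous quantum network with $n$ nodes, $m$ edges and diameter $D$, whose nodes know $n$, can elect a leader \emph{with probability $1$} in $O(D\log n)$ rounds, using $O(m\log^2 n)$ bits and qubits in the worst case. Both bounds are optimal up to logarithmic factors. The best previous communication bound was $O(mn^2)$.

When the nodes know only an upper bound $N\ge n$, we reduce the communication from $O(mN^2)$ to $O(m\log N+n\log^2N)$. We also prove that every edge on a cycle must carry $\log_2\lfloor N/n\rfloor$ qubits in every execution. The complexity is therefore $\Theta(m\log N)$ whenever $N\ge n^2$ and $m\ge n\log_2 N$. Finally, we show that no fixed finite gate set solves the problem for all $n$. These results answer questions of Tani, Kobayashi, and Matsumoto, who gave the first exact algorithms in 2005.

Our starting point is the recent lower bound for coloring cycles with probability $1$. We turn its \emph{wishful} step, in which a wrong guess is itself a broken symmetry, into an algorithmic tool. Its argument about traces of matrix powers leads both to the measurement that we use and to our lower bound.
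\end{abstract}

\maketitle

\section{Introduction}

This paper determines, up to logarithmic factors, the time and communication needed to elect a leader with certainty in an anonymous quantum network. All earlier algorithms for this task communicate polynomially more than algorithms for networks with unique identifiers. We show that this overhead is unnecessary.

\subsection{Exact Leader Election in Anonymous Networks}

In an anonymous network all nodes run the same program and have no identifiers. A leader election algorithm must mark exactly one node. It is \emph{exact} if it does so with probability $1$ and within a bounded number of rounds. Classically this is impossible, even on a cycle of known length \cite{Ang80,YK96}. If only a bound $N\ge 2n$ on the length is known, it stays impossible when we allow unbounded running time \cite{IR90}.

Tani, Kobayashi, and Matsumoto \cite{TKM12} discovered that exact quantum algorithms exist for every topology, given $n$ or just $N$. Their algorithms are expensive. Given $n$, the best communication bound is $O(mn^2)$, which can be achieved in $O(n)$ rounds \cite{KMT10}. Given $N$, it is $O(mN^2)$ \cite{TKM12}. On a cycle these bounds are cubic. By comparison, a deterministic algorithm with identifiers can elect a leader in $O(D\log n)$ rounds with $O(m\log n)$ short messages \cite{KPPRT15}.

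The paper \cite{TKM12} leaves the following questions open.
\begin{enumerate}
\item What is the complexity of exact leader election? Can the upper bounds be improved, what lower bounds hold, and must rounds be traded against communication?
\item The known algorithms use gates that depend on $n$ (see also \cite{KMT10}). Does one finite gate set suffice for all $n$?
\item Can the nodes do without any bound on $n$ (see also \cite{AGM17})?
\end{enumerate}
Di Molfetta and Camilli \cite{DC26} recently gave a negative answer to the third question. We address the other two.

\subsection{Barrier: Global Tests and Unknown Counts}

The algorithms of \cite{TKM12} eliminate candidates in phases. In each phase the network tests globally whether the quantum coins of all candidates agree. If they do, the candidates share a GHZ state, and they break it with a unitary tailored to their number $k$. The number $k$ is not known. One therefore either tries every value of $k$, or counts the candidates by exchanging their views of the network. The algorithms of \cite{KMT10,Tan17} also run a separate procedure for every possible count. Each of these routes costs a polynomial factor.

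There is also a limit on what local steps can achieve. Cycles can be colored in $O(1)$ quantum rounds with high probability \cite{FLS26}. However, Coiteux-Roy, Flin, de Gois, Renou, Suomela, and Veeren \cite{CFG26} proved that in any one-round anonymous algorithm on the $n$-cycle, $n-2$ consecutive nodes give the same output with positive probability. So an exact algorithm cannot expect most candidates to differ from their neighbors. It has to make progress from a single asymmetry somewhere in the network.

\subsection{Our Contribution}

Throughout, $N\ge n\ge2$, and all costs are worst-case over executions. Our main result is the following.

\begin{theorem}\label{thm:main}
There is an exact leader election algorithm for anonymous quantum networks that sends $O(m\log n)$ messages, each of $O(\log N)$ bits and qubits.
\begin{enumerate}[(a)]
\item If the nodes know $n$, so that $N=n$, it takes $O(D\log n)$ rounds. It is also correct, with the same communication, in asynchronous networks.
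\item If the nodes know $N\ge n$ and $\widehat D\ge D$, it takes $O(D\log n+\widehat D)$ rounds. One can always use $\widehat D=N$.
\end{enumerate}
\end{theorem}

Part (a) matches the bounds that \cite{KPPRT15} obtains with identifiers. The algorithm also builds a spanning tree of depth at most $D$, along which the leader can hand out the identifiers $1,\dots,n$. Hence every deterministic algorithm that uses identifiers runs exactly on an anonymous quantum network, at the additive cost given by Theorem~\ref{thm:main}.

With more rounds we can save a logarithmic factor on all but sparse graphs.

\begin{theorem}\label{thm:cheap}
If the nodes know $N\ge n$, a leader can be elected exactly with $O(m\log N+n\log^2N)$ bits and qubits, in $O(N\log^2N)$ rounds.
\end{theorem}

The next lower bounds count only qubits. They hold even if classical communication is free.

\begin{theorem}\label{thm:lower}
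\leavevmode
\begin{enumerate}[(a)]
\item Suppose that an algorithm, given only $N$, never elects two or more leaders on a network with at most $N$ nodes. Then in every possible execution that elects a leader on an $n$-node network, every edge that is not a bridge carries at least $\log_2\lfloor N/n\rfloor$ qubits.
\item Let $n\ge6$ and $m$ be even, with $n\le m\le n(n-2)/4$. Every exact algorithm for $n$-node networks sends at least $m$ qubits in some possible execution on some network with $n$ nodes and $m$ edges.
\end{enumerate}
\end{theorem}

A connected graph has at least $m-n+1$ edges that are not bridges. So if $N\ge n^2$ and $m\ge n\log_2N$, Theorems~\ref{thm:cheap} and~\ref{thm:lower}(a) give the tight bound $\Theta(m\log N)$, and they do so on \emph{every} such network. The usual light-cone argument shows that $\Omega(D)$ rounds are needed (Section~\ref{sec:lower}). Thus Theorem~\ref{thm:main}(a) is optimal in both measures at once, up to logarithmic factors.

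Our last result answers the second question.

\begin{theorem}\label{thm:gates}
For every finite gate set $\Gamma$ and every sufficiently large prime $p$, no exact algorithm over $\Gamma$ elects a leader on the oriented cycle of length $p$.
\end{theorem}

\noindent Two remarks help to place these results, which Table~\ref{tab} compares with earlier work.
\begin{enumerate}
\item We use the model of \cite{TKM12,KMT10}, in which the choice of the ports that carry a message is classical. If ports can be chosen in superposition and errors are allowed, fewer than $m$ messages can suffice \cite{DMP26}.
\item Our gain is in total communication. For $D=\Theta(n)$ we use a factor $\log n$ more rounds than \cite{KMT10}, whose algorithm also runs in $O(\widehat D)$ rounds when $n$ and $\widehat D$ are both known. Given $n$, Algorithm~II of \cite{TKM12} sends only $O(m\log n)$ qubits, but polynomially more classical bits.
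\end{enumerate}

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
Known & Rounds & Bits and qubits & Source\\
\midrule
$n$ & $O(n^2)$ & $O(mn^2)$ & \cite{TKM12}\\
$n$ & $O(n)$ & $O(mn^2)$ & \cite{KMT10}\\
$n$ & $O(D\log n)$ & $O(m\log^2n)$ & \textbf{Theorem~\ref{thm:main}(a)}\\
$n$ & any & $\Omega(m)$ qubits & \textbf{Theorem~\ref{thm:lower}(b)}\\
\midrule
$N$ & $O(N^2)$ & $O(mN^2)$ & \cite{TKM12}\\
$N$ & $O(N\log N)$ & $m\cdot\mathrm{poly}(N)$, with $O(mN\log N)$ qubits & \cite{TKM12}\\
$N$ & $O(N)$ & $O(mN^3)$ & \cite{KMT10}\\
$N$ & $O(N+D\log n)$ & $O(m\log n\log N)$ & \textbf{Theorem~\ref{thm:main}(b)}\\
$N$ & $O(N\log^2N)$ & $O(m\log N+n\log^2N)$ & \textbf{Theorem~\ref{thm:cheap}}\\
$N$ & any & $\ge(m-n+1)\log_2\lfloor N/n\rfloor$ qubits & \textbf{Theorem~\ref{thm:lower}(a)}\\
\bottomrule
\end{tabular}
\medskip
\caption{Exact leader election in anonymous quantum networks.}\label{tab}
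\end{table}

\subsection{Open Questions}

Logarithmic gaps remain on sparse graphs and when $n$ is known exactly. For example, on cycles with $N=n^2$ the optimal cost per edge lies between $\Omega(\log n)$ and $O(\log^2n)$. We also do not know whether $O(D)$ rounds can be combined with $m\cdot\mathrm{polylog}(n)$ communication.

\section{Technical Overview}

Theorem~\ref{thm:main} has a quantum part and a classical part. The quantum part gives labels to $k\ge2$ candidates so that the labels are never all equal. The classical part uses any such labeling to discard at least half of the candidates, but not all of them.

\paragraph{Wishful Labeling (Section~\ref{sec:label}).}
In the wishful teleportation of \cite{CFG26}, a node does not wait for the message that it needs. It guesses that the situation is symmetric and proceeds. A correct guess makes the protocol work, and a wrong guess is visible as a difference between outputs. In \cite{CFG26} this is a step in an impossibility proof. We use the same principle to avoid the global test.

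Each candidate holds a uniform superposition of values in $\bZ_q$, and we measure the difference of the values across every edge, much as in Algorithm~II of \cite{TKM12}. A candidate that sees only zero differences guesses that all differences in the network are zero, so that it holds a share of a GHZ state. It measures its share accordingly. A candidate that sees a nonzero difference simply measures its value. If some guess is wrong, two neighboring candidates read different values. If all guesses are right, we need a measurement on the GHZ state that never gives equal outcomes, for \emph{any} number of parties between $2$ and $N$.

\paragraph{Traces of Powers (Sections~\ref{sec:measurement} and~\ref{sec:lower}).}
The second ingredient of \cite{CFG26} is to write amplitudes on a cycle as traces of matrix products. Forbidding a long run of equal outputs then forces certain matrices to be nilpotent, and hence to have trace zero. We need to forbid only the outcome in which \emph{all} parties agree, and the corresponding condition is
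\begin{equation}\label{eq:powers}
\Tr M^2=\Tr M^3=\dots=\Tr M^N=0 .
\end{equation}
If $M$ has order less than $N$, this again forces $\Tr M=0$. In order $N$ it does not, and the zeros of the truncated exponential series give a counterexample. From them we build a complete measurement in dimension $O(N^2)$, so one test on $O(\log N)$ qubits replaces $N$ separate tests.

The same threshold gives Theorem~\ref{thm:lower}. Cutting an execution along an edge that carries $b$ qubits yields a matrix of order $2^b$ with nonzero trace. Correctness on the cyclic covers of the network imposes \eqref{eq:powers}, with $\lfloor N/n\rfloor$ in place of $N$. Cyclic covers and traces of powers are also the tools of \cite{DC26}, and Theorem~\ref{thm:lower}(a) is a quantitative counterpart of their impossibility result.

\paragraph{Halving Without Counting (Section~\ref{sec:elect}).}
Every candidate owns a tree, and the trees partition the network. A tree that touches a tree with a larger label sends one proposal to such a tree. A candidate survives if its tree receives a proposal and sends none. Every survivor is paired with a different eliminated candidate, so at most half survive. Following proposals upwards shows that someone does. The survivors then grow new trees that overrun the old ones. The use of levels and competing waves is classical \cite{GHS83,Seg83,KPPRT15}.

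\section{Preliminaries}

\paragraph{Mathematical Notation.}
We view a vector in $\bC^q$ as a function on $\bZ_q$. A \emph{register} is a $q$-dimensional system, stored in $\lceil\log_2q\rceil$ qubits. A \emph{bridge} is an edge whose removal disconnects the graph. In a rooted tree, a \emph{broadcast} passes a message from the root to all nodes, and a \emph{convergecast} aggregates values from the leaves to the root. Each uses one message per tree edge.

\subsection{Quantum Information Basics}

See \cite{NC10} for background. A family of vectors $x_a$ with $\sum_a\ketbra{x_a}{x_a}=I$ defines a measurement, in which outcome $a$ has amplitude $\langle x_a|\psi\rangle$ on the state $\ket\psi$. To \emph{copy} a register means to apply the isometry $\ket r\mapsto\ket r\ket r$. To \emph{subtract} one register from another means to apply $\ket r\ket s\mapsto\ket r\ket{s-r}$.

\subsection{Anonymous Quantum Networks}

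A network is a connected simple graph $G$ in which every node $v$ numbers its ports $1,\dots,\deg(v)$ arbitrarily. Initially a node knows its degree and the global parameters stated in each theorem. There is no shared entanglement or shared randomness.

In each round, every node performs a \emph{local step}, and then all messages are delivered. A local step is a quantum operation on finitely many qubits, with finitely many classical outcomes. It depends only on the node's \emph{history}, which consists of its initial knowledge, its earlier outcomes, and the classical strings and numbers of qubits received on each port. The outcome determines the string and the number of qubits to send on each port, and possibly an irrevocable output. We may assume that every outcome has a single Kraus operator, since a node can record a finer outcome and ignore it. We may also assume that the rules are defined for all histories, and that nodes keep the qubits they no longer need.

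An \emph{execution of length $t$} is the list of all histories up to and including the local steps of round $t$. It is \emph{possible} if it has positive probability. An algorithm is \emph{exact} if there is a bound on its number of rounds and local operations, and in every possible execution exactly one node outputs ``leader'' and all others output ``not leader''.

In an \emph{asynchronous} network, links are first-in first-out and have arbitrary finite delays. The schedule may depend on all classical data produced so far, and it is part of the execution. We require correct termination in every possible execution.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We state the guarantees of our two subroutines and derive Theorem~\ref{thm:main} from them. The first subroutine runs on a rooted spanning forest in which every node knows its parent and its children.

\begin{theorem}\label{thm:label}
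There is an algorithm $\cW$ that, given $N$, assigns a label of $O(\log N)$ bits to every root. If the network has $k$ trees and $2\le k\le N$, then under any schedule the labels are not all equal, with probability $1$. The algorithm consists of one broadcast, one exchange across every edge, and one convergecast, with messages of $O(\log N)$ bits and qubits.
\end{theorem}

The second subroutine starts from a nonempty set $S$ of \emph{candidates}. Nodes pass through increasing \emph{levels} $0,1,2,\dots$, possibly skipping some. The nodes that enter level $\ell$ form a rooted forest, and $k_\ell$ denotes its number of roots. A root may learn the number of nodes in its tree.

\begin{theorem}\label{thm:elect}
There are an algorithm $\cE$ and a constant $c$ such that every possible execution of $\cE$, synchronous or asynchronous, on a network with at most $N$ nodes has the following properties.
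\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} $k_0\le|S|$ and $k_{\ell+1}\le k_\ell/2$. In particular, the highest level $L$ is at most $\log_2|S|$.
\item\label{E2} Every edge carries $O(1)$ messages per level, each of $O(\log N)$ bits and qubits.
\item\label{E3} Level $L$ has exactly one root. Its tree spans the network, and it learns the size of this tree.
\item\label{E4} In a synchronous execution, let $t_\ell$ be the first round in which some node is at level $\ell$. By round $t_\ell+D$ all nodes are at level $\ell$ or above. For $\ell<L$ we have $t_{\ell+1}\le t_\ell+cD$. The tree of level $L$ has depth at most $D$, and all activity ends by round $t_L+cD$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run $\cE$ with all nodes as candidates. We add a rule by which a root declares itself leader. It then broadcasts a halting message, containing the size of its tree, along that tree. Until the first declaration we have an execution of $\cE$, so it suffices to check that the rule fires for the root of level $L$ and for no root of a lower level. The communication bound follows from \ref{E1} and \ref{E2}.

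For (a), a root declares when it learns that its tree has $n$ nodes. If this happens at level $\ell$, then $k_\ell=1$, so $k_{\ell+1}=0$ by \ref{E1} and $\ell=L$. Conversely, the root of level $L$ does declare, by \ref{E3}. This argument does not use synchrony. In a synchronous network, \ref{E4} bounds the time by $O((L+1)D)=O(D\log n)$.

For (b), a root declares if it is still at its level $(c+1)\widehat D+1$ rounds after entering it. For $\ell<L$, all nodes are above level $\ell$ by round $t_\ell+(c+1)D$, by \ref{E4}. So no root of level $\ell$ declares. The root of level $L$ declares after all activity has ended, and the total time is $O(LD+\widehat D)$.
\end{proof}

The proof of (b) works for any nonempty $S$, and trivially for a network with one node. With $\widehat D=N$ it gives the following, which we use in Section~\ref{sec:cheap}.

\begin{lemma}\label{lem:fromS}
Given $N$ and a nonempty set $S$ of candidates, a synchronous network can exactly compute a rooted spanning tree, and tell all nodes its size, in $O(N\log N)$ rounds. Every edge carries $O((1+\log_2|S|)\log N)$ bits and qubits.
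\end{lemma}

\section{Wishful Labeling (Theorem~\ref{thm:label})}\label{sec:label}

The algorithm relies on one measurement, which we construct in Section~\ref{sec:measurement}.

\begin{lemma}\label{lem:measurement}
For every $N\ge2$ there are a prime $q\le2N^2$ and $q^2-1$ vectors $x_a\in\bC^q$ such that $\sum_a\ketbra{x_a}{x_a}=I$ and
\[
\sum_{j\in\bZ_q}x_a(j)^k=0\qquad\text{for all $a$ and all $2\le k\le N$.}
\]
\end{lemma}

\begin{algW}
Wishful labeling on a rooted spanning forest.
\begin{enumerate}[(I)]
\item Every root $v$ prepares a register $\rR(v)$ in the state $q^{-1/2}\sum_{r\in\bZ_q}\ket r$. Once a node $v$ holds $\rR(v)$, it sends a copy to each child $w$, where it becomes $\rR(w)$. It also sends a \emph{test copy} on every port.
\item For each neighbor $u$, node $v$ subtracts $\rR(v)$ from the test copy sent by $u$. It measures the result in the standard basis and obtains $\delta(u,v)\in\bZ_q$.
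\item After finishing (I) and (II), node $v$ waits for every child $w$ to return $\rR(w)$, and subtracts $\rR(v)$ from each returned register. If $v$ is not a root, it then returns $\rR(v)$ to its parent. It attaches a bit that says whether any node in its subtree obtained a nonzero $\delta$.
\item If some node in its tree obtained a nonzero $\delta$, the root $v$ measures $\rR(v)$ in the standard basis, obtains $r$, and takes the label $(1,r)$. Otherwise it performs the measurement of Lemma~\ref{lem:measurement} on $\rR(v)$, obtains $a$, and takes the label $(0,a)$.
\end{enumerate}
\end{algW}

\begin{proof}[Proof of Theorem~\ref{thm:label}]
The bounds on messages and labels follow from $q\le2N^2$. For the analysis, number the trees $1,\dots,k$, and let $T(v)$ be the number of the tree that contains $v$.

Expand the initial state of the roots in the basis vectors $\ket{r_1,\dots,r_k}$. For each such vector, $\rR(v)$ and all its copies contain $r_{T(v)}$. Step (II) therefore keeps the vector if $r_{T(u)}-r_{T(v)}=\delta(u,v)$ and annihilates it otherwise. Step (III) resets every returned register to $\ket0$. Call $r\in\bZ_q^k$ \emph{consistent} if
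\[
r_{T(u)}-r_{T(v)}=\delta(u,v)\qquad\text{for all adjacent $u,v$.}
\]
Let $z_i\in\bC^q$ be the vector corresponding to the outcome of root $i$ in step (IV). Whatever the order in which the nodes act, the amplitude of the observed outcomes is
\begin{equation}\label{eq:amp}
q^{-k/2}\sum_{r\text{ consistent}}\ \prod_{i=1}^k\overline{z_i(r_i)} .
\end{equation}
Suppose that it is nonzero.

First assume that $\delta(u,v)\ne0$ for some edge. A consistent $r$ exists, so $T(u)\ne T(v)$ and $\delta(v,u)=-\delta(u,v)\neq0$. Hence the roots of both trees measure in the standard basis. Their outcomes are the coordinates $r_{T(u)}$ and $r_{T(v)}$ of a consistent $r$, and these differ.

Now assume that all $\delta(u,v)$ are zero. Since the network is connected, the consistent vectors are exactly the constant ones. All roots use the measurement of Lemma~\ref{lem:measurement}. If they all obtained the same outcome $a$, then \eqref{eq:amp} would equal $q^{-k/2}\,\overline{\sum_jx_a(j)^k}=0$, a contradiction.
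\end{proof}

If every tree is a single node, $\cW$ takes one round. So on an $n$-cycle, one round can prevent all $n$ outputs from being equal, although by \cite[Theorem~2]{CFG26} it cannot prevent this for $n-2$ consecutive outputs.

\subsection{Proof of Lemma~\ref{lem:measurement}}\label{sec:measurement}

We first find one vector whose higher power sums vanish and whose sum is large. We then complete it to a measurement.

Let $E(z)=\sum_{i=0}^Nz^i/i!$ and factor it as $E(z)=\prod_{j=1}^N(1+\lambda_jz)$. Since $E(z)=e^z+O(z^{N+1})$, taking logarithms of formal power series gives
\[
\sum_{k\ge1}\frac{(-1)^{k-1}}{k}\Bigl(\sum_{j=1}^N\lambda_j^k\Bigr)z^k=z+O(z^{N+1}).
\]
Hence $\sum_j\lambda_j=1$, and $\sum_j\lambda_j^k=0$ for $2\le k\le N$.

Next we bound the $\lambda_j$ by the Enestr\"om--Kakeya argument. We have
\[
(1-z)E(z)=1-\sum_{i=1}^N\Bigl(\frac1{(i-1)!}-\frac1{i!}\Bigr)z^i-\frac{z^{N+1}}{N!}.
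\]
The subtracted coefficients are nonnegative and add up to $1$. So $E$ has no zero with $|z|<1$, which means that $|\lambda_j|\le1$ for all $j$.

By Bertrand's postulate there is a prime $q$ with $N^2<q\le2N^2$. Let $y\in\bC^q$ list each $\lambda_j$ exactly $N$ times, followed by zeros. Then $\sum_jy(j)^k=0$ for $2\le k\le N$, and
\[
A:=\Bigl|\sum_jy(j)\Bigr|^2=N^2\ \ge\ \sum_j|y(j)|^2=:B .
\]
For $\alpha,t\in\bZ_q\setminus\{0\}$ and $\beta\in\bZ_q$, define
\[
y_{\alpha,\beta}(j)=y(\alpha j+\beta),\qquad \chi_t(j)=e^{2\pi itj/q}.
\]
All these vectors have vanishing $k$-th power sums for $2\le k\le N$. Indeed, $y_{\alpha,\beta}$ is a permutation of $y$, and $tk\not\equiv0\pmod q$ because $q>N$ is prime.

For $j\ne j'$, the pair $(\alpha j+\beta,\alpha j'+\beta)$ runs exactly once through all ordered pairs of distinct elements of $\bZ_q$. Therefore $\sum_{\alpha,\beta}\ketbra{y_{\alpha,\beta}}{y_{\alpha,\beta}}$ has off-diagonal entries $A-B$ and diagonal entries $(q-1)B$. The matrix $\sum_t\ketbra{\chi_t}{\chi_t}$ has off-diagonal entries $-1$ and diagonal entries $q-1$. It follows that
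\[
\sum_{\alpha,\beta}\ketbra{y_{\alpha,\beta}}{y_{\alpha,\beta}}+(A-B)\sum_t\ketbra{\chi_t}{\chi_t}=(q-1)A\cdot I .
\]
Since $A\ge B$, we can take as the $x_a$ the $q(q-1)$ vectors $y_{\alpha,\beta}$ and the $q-1$ vectors $\sqrt{A-B}\,\chi_t$, all divided by $\sqrt{(q-1)A}$. \qed

\section{From Labels to a Leader (Theorem~\ref{thm:elect})}\label{sec:elect}

\subsection{The Election Algorithm}

Fix a total order on the labels of $\cW$. Initially the candidates enter level $0$ as roots, and all other nodes wait below level $0$. Every message is tagged with the level of its sender, and a node treats it as follows.
\begin{itemize}
\item A message from a lower level is ignored.
\item A message from the node's own level is stored until it is needed.
\item On a message from a higher level, the node abandons its current work and registers. It enters that level, with the sender as its parent.
\end{itemize}
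Simultaneous messages are handled from the highest level down, with ties broken by port number.

\begin{algE}
Steps of a node that has entered level $\ell$.
\begin{enumerate}[(I)]
\item Send \textsc{join} on all ports, marking the one that goes to the parent. Wait for a \textsc{join} of level $\ell$ on every port. The marks identify the node's children.
\item Run $\cW$ on the forest of level $\ell$, with fresh registers. The convergecast of $\cW$ also counts the nodes of the tree.
\item The root broadcasts its label, and every node sends the label of its tree on all ports. A port is \emph{ascending} if the label received on it is larger than the node's own. By a convergecast, every node learns which of its children's subtrees contain an ascending port.
\item If its tree contains an ascending port, the root sends a single \emph{proposal} down the tree to one such port and across the edge. A node that receives a proposal across such an edge, or from a child, passes it to its parent, unless it has already passed one on at this level.
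\item A root that has learned that its tree has no ascending port, and that has received a proposal, enters level $\ell+1$ as a root.
\end{enumerate}
\end{algE}

The first message that a node sends on a port at any level is \textsc{join}, and links preserve order. So nodes that are not roots enter a level only through \textsc{join} messages. Since levels only increase, a node belongs to at most one tree per level.

\subsection{Proof of Theorem~\ref{thm:elect}}

\paragraph{Proof of \ref{E1}.}
Only candidates are roots of level $0$. Every root of level $\ell+1$ was the root of a tree of level $\ell$ that received a proposal and sent none. Every tree sends at most one proposal, and this proposal reaches at most one other tree. Hence there are at least $k_{\ell+1}$ trees of level $\ell$ that sent a proposal, and $k_{\ell+1}$ further trees that did not. This gives $k_\ell\ge2k_{\ell+1}$.

\paragraph{Proof of \ref{E2}.}
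Each of the steps sends a constant number of messages over each edge. Levels, tree sizes, labels and registers all fit in $O(\log N)$ bits or qubits. Together with \ref{E1}, this also shows that every execution sends finitely many messages.

\paragraph{Proof of \ref{E3}.}
Consider a possible execution in which all messages have been delivered. The \textsc{join} messages of level $L$ reach every node, and no node leaves level $L$. So the forest of level $L$ spans the network, steps (I)--(IV) are completed on it, and its roots learn the sizes of their trees.

Suppose that $k_L\ge2$. With the execution fixed, including its schedule, all Kraus operators are fixed. Those of level $L$ act on registers that no other level touches. The probability of the execution therefore has as a factor the squared modulus of \eqref{eq:amp} for the forest of level $L$. This factor is nonzero, so the labels of level $L$ are not all equal, by the proof of Theorem~\ref{thm:label}.

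As the network is connected, some edge joins two trees with different labels. So some tree sends a proposal. Pass from this tree to the tree that receives its proposal, and repeat for as long as possible. The labels strictly increase, so we end in a tree that receives a proposal and has no ascending port. Its root enters level $L+1$, a contradiction. Hence $k_L=1$.

\paragraph{Proof of \ref{E4}.}
A node that enters a level immediately informs all its neighbors. So by round $t_\ell+D$ every node is at level $\ell$ or above. A node at depth $h$ in a tree of level $\ell$ enters that level no earlier than round $t_\ell+h$. Hence all these trees have depth at most $D$.

The remaining work of level $\ell$ consists of a constant number of sweeps up or down the trees and exchanges across edges. Thus there is a constant $c$ with the following property: if no node is above level $\ell$ in round $t_\ell+cD$, then by that round all messages of level $\ell$ have been sent and processed. In that case no root will ever enter level $\ell+1$, so $\ell=L$. This proves the claims both for $\ell<L$ and for $\ell=L$. \qed

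\section{Saving a Logarithmic Factor (Theorem~\ref{thm:cheap})}\label{sec:cheap}

In Theorem~\ref{thm:main}, every edge takes part in up to $1+\log_2n$ levels. We now introduce the edges in batches, and keep only a spanning forest of the earlier batches. An election is then expensive only when it makes the components much larger.

Let $g=\lceil\log_2N\rceil$. For $i=1,\dots,g$, let $E_i$ be the set of edges whose port number at one or both endpoints is congruent to $i$ modulo $g$. Let $G_i$ be the spanning subgraph with edge set $E_1\cup\dots\cup E_i$. Thus $G_0$ has no edges and $G_g=G$. Let $s_i(v)$ be the number of nodes in the component of $v$ in $G_i$.

After stage $i$, the nodes hold a rooted forest $F_i$ with one spanning tree for each component of $G_i$, and every node $v$ knows $s_i(v)$. This is trivial for $i=0$. Stage $i\ge 1$ is allotted a fixed number $O(N\log N)$ of rounds and proceeds as follows.
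\begin{enumerate}[(I)]
\item Every node sends one bit on each port whose number is congruent to $i$, so that both endpoints know the edges of $E_i$. The rest of the stage uses only the graph $H_i=F_{i-1}\cup E_i$, which has the same components as $G_i$.
\item In each component of $H_i$, select the roots of $F_{i-1}$ whose trees are largest. To do so, scan the binary digits of the tree sizes from the most significant one, spending $N$ rounds on each digit. The remaining roots whose digit is $1$ start a one-bit signal, which every node forwards once. A remaining root whose digit is $0$ drops out if it hears the signal.
\item In each component of $H_i$, apply Lemma~\ref{lem:fromS} with the selected roots as candidates. This yields $F_i$ and the sizes $s_i$.
\end{enumerate}
The root of $F_g$ is the leader. The algorithm is exact and takes $O(N\log^2N)$ rounds.

It remains to count the communication. Step (I) costs $2m$ bits over all stages. Consider a component of $H_i$, its set $S$ of candidates, and any node $v$ in it. The trees of the candidates are disjoint, and each has at least $s_{i-1}(v)$ nodes. So $|S|\le s_i(v)/s_{i-1}(v)$, and in steps (II) and (III) every edge of the component carries
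\[
O(\log N)\cdot\Bigl(1+\log_2\frac{s_i(v)}{s_{i-1}(v)}\Bigr)
\]
bits and qubits. Charge each edge of $F_{i-1}$ to its child endpoint. Charge each edge of $E_i$ to an endpoint where its port number is congruent to $i$. In each stage, a node $v$ is charged for at most $\deg(v)/g+2$ edges. The logarithms telescope over the stages, so the total is at most
\[
O(\log N)\sum_v\Bigl(\frac{\deg(v)}g+2\Bigr)(g+\log_2n)=O(m\log N+n\log^2N). \qed
\]

\section{Lower Bounds (Theorem~\ref{thm:lower})}\label{sec:lower}

Let $e=\{u,v\}$ be an edge of $G$ that is not a bridge. For $k\ge2$, form the network $G_e^k$ as follows. Take $k$ copies of $G-e$, indexed by $\bZ_k$, and join $u$ in copy $i$ to $v$ in copy $i+1$, keeping all port numbers. This graph is simple and connected, and it has $k$ times as many nodes and edges as $G$. Given an execution $X$ on $G$, let $X^k$ be the execution on $G_e^k$ in which every copy of a node has that node's history in $X$.

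Classically, $X^k$ is possible whenever $X$ is. In the quantum setting this can fail because of interference \cite{DC26}. The following lemma gives a sufficient condition. It is a version of the trace formulas of \cite{CFG26,DC26} for a single execution, in which only the qubits contribute to the order of the matrix.

\begin{lemma}\label{lem:trace}
Let $X$ be a possible execution on $G$ in which a total of $b$ qubits have been delivered over $e$. There is a $2^b\times2^b$ matrix $M$ with $\Tr M\ne0$ such that, for every $k\ge2$ with $\Tr M^k\ne0$, the execution $X^k$ is possible on $G_e^k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(a) Let $K=\lfloor N/n\rfloor$. Let $X$ be a possible execution that elects a leader, let $e$ be an edge that is not a bridge, and take $b$ and $M$ from Lemma~\ref{lem:trace}. For $2\le k\le K$, the network $G_e^k$ has at most $N$ nodes, and $X^k$ has at least $k$ leaders. So $X^k$ is not possible, and $\Tr M^k=0$.

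Let $\lambda_1,\dots,\lambda_s$ be the distinct nonzero eigenvalues of $M$, with algebraic multiplicities $\mu_1,\dots,\mu_s$. We have $s\ge1$ because $\Tr M\ne0$. If $s<K$, then
\[
\sum_{i=1}^s\mu_i\lambda_i^k=0\qquad\text{for }k=2,\dots,s+1 .
\]
The matrix of this linear system is a Vandermonde matrix with columns scaled by $\lambda_i^2$, so it is invertible. This forces $\mu_i=0$ for all $i$, a contradiction. Hence $2^b\ge s\ge K$.

(b) Let $G$ be a cycle on $n/2$ nodes with chords added so that it has $m/2$ edges. It has no bridges, and every $G_e^2$ has $n$ nodes and $m$ edges. Suppose that the algorithm stops within $T$ rounds on all $n$-node networks. Run it on $G$, still with the parameter $n$, and fix a possible execution $X$ of length $T+1$.

If no qubit is delivered over some edge $e$, the matrix $M$ of Lemma~\ref{lem:trace} is a nonzero scalar. Then $X^2$ is possible on $G_e^2$ and has an even number of leaders, contradicting exactness. So every edge carries a qubit in $X$.

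Choose an edge $e$ whose first qubit is sent last, say in round $t$, and let $Y$ be the prefix of $X$ of length $t$. In $Y$, a qubit has been sent on every edge, but none has yet been delivered over $e$. By Lemma~\ref{lem:trace}, $Y^2$ is possible on $G_e^2$. In this execution a qubit is sent on each of the $m$ edges.
\end{proof}

For completeness we recall the light-cone bound on the number of rounds (cf.\ \cite{GKM09}). On the oriented $n$-cycle, where port $1$ always points clockwise, symmetry makes each node the leader with probability $1/n$. After $T$ rounds, the outputs of two nodes at distance greater than $2T$ are independent. If $2T<D$, two such nodes exist, and both are leaders with probability $1/n^2$. Hence $T\ge D/2$.

\subsection{Proof of Lemma~\ref{lem:trace}}

At the end of the execution, let every node measure in the standard basis all the qubits it holds, including those it is about to send. Since $X$ is possible, we can fix outcomes of these measurements that, together with $X$, have nonzero amplitude.

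For each node $w$ we define a tensor $A_w$, with one binary index for every qubit delivered to $w$ or from $w$. To evaluate it, start from the initial state of $w$ and apply the Kraus operators prescribed by its history. Supply each incoming qubit in the basis state given by its index, and project each outgoing qubit onto the basis state given by its index. Finally, project onto the fixed outcomes of the last measurement. The tensor $A_w$ depends only on the history of $w$ and on these outcomes.

Insert $I=\ketbra00+\ketbra11$ on every delivered qubit. This shows that the amplitude of the execution is the sum of $\prod_wA_w$ over all ways of giving each delivered qubit a binary value, used at both its sender and its receiver.

For $\alpha,\beta\in\{0,1\}^b$, let $M_{\alpha,\beta}$ be the sum of $\prod_wA_w$ over the values of all qubits on edges other than $e$, where the indices belonging to $e$ are set to $\alpha$ in $A_v$ and to $\beta$ in $A_u$. The amplitude on $G$ is $\sum_\alpha M_{\alpha,\alpha}=\Tr M$, which is therefore nonzero.

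On $G_e^k$, give every copy of a node the same history and the same final outcomes as the original. What is sent on each edge agrees with what is received, and every copy of $w$ has the tensor $A_w$. Let $\gamma_i\in\{0,1\}^b$ be the values of the qubits on the edge from copy $i$ to copy $i+1$. The amplitude is
\[
\sum_{\gamma_1,\dots,\gamma_k}\ \prod_{i\in\bZ_k}M_{\gamma_{i-1},\gamma_i}=\Tr M^k .
\]
If this is nonzero, then $X^k$ is possible. \qed

\section{No Finite Gate Set (Theorem~\ref{thm:gates})}

Let $\Gamma$ be a finite set of unitary gates, each acting on finitely many qubits. An algorithm is \emph{over $\Gamma$} if its local steps consist of the following operations: preparing $\ket0$, applying a gate of $\Gamma$, measuring a qubit in the standard basis, tossing a fair coin, and deterministic classical computation. The algorithm may depend on $p$ in any way.

The proof is independent of the previous sections. It rests on the following standard fact. A similar passage to algebraic numbers is used for exact quantum computation in \cite{ADH97}.

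\begin{lemma}\label{lem:ring}
A finitely generated subring $R$ of $\bC$ contains $1/p$ for only finitely many primes $p$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:gates}]
Let $R$ be the ring generated by $1/2$, the entries of the gates in $\Gamma$, and their complex conjugates. It depends only on $\Gamma$ and is closed under conjugation.

Fix all coin tosses and measurement outcomes of an algorithm over $\Gamma$. The unnormalized final state is obtained from a basis vector by applying gates of $\Gamma$, permutations of qubits, and projections onto basis states. So its coordinates lie in $R$. The probability of this branch is the squared norm of that state times a power of $1/2$, which is again in $R$. An exact algorithm has finitely many branches, so every event has its probability in $R$.

On the oriented $p$-cycle, all nodes are equally likely to be elected. If exactly one is always elected, this probability is $1/p$. Hence $1/p\in R$, and by Lemma~\ref{lem:ring} this holds for only finitely many primes.
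\end{proof}

\subsection{Proof of Lemma~\ref{lem:ring}}

Write $R=\bZ[\theta_1,\dots,\theta_r]$. By Hilbert's Nullstellensatz, the quotient of $\bQ[\theta_1,\dots,\theta_r]$ by a maximal ideal is a number field. Let $\varphi$ be the quotient map, which fixes $\bQ$. Choose an integer $h\ge1$ such that every $h\varphi(\theta_i)$ is an algebraic integer. Then every element of $\varphi(R)$ becomes an algebraic integer after multiplication by some power of $h$. If $1/p\in R$, then $h^j/p$ is both rational and an algebraic integer for some $j$, so it is an integer. Hence $p$ divides $h$. \qed

\end{document}
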